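\documentclass[11pt]{amsproc}

\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ntn}[thm]{Notation}

\newtheorem*{ta}{\bf Theorem 1}
\newtheorem*{tb}{\bf Theorem 2}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\cS}{\mathcal{S}}

\begin{document}

\title[]{On a Solomon--Tits theorem for the $\mathbf{2}$-local geometries
of the Monster and other sporadic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\bigskip
{\bf Abstract}\\
We prove a rational Solomon--Tits theorem for the $2$-local geometries of the
Monster, the Baby Monster, $J_4$, the three Conway groups, $Suz$, $M_{22}$ and
$M_{24}$, and for all finite Petersen and tilde geometries: these complexes are
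Cohen--Macaulay over $\Q$. Their reduced Lefschetz modules are therefore, up to
sign, actual representations. We deduce the rational homology of the
distinguished Bouc complexes of the nine groups, and of the Quillen complexes of
$J_4$ and $Co_2$.\\

\bigskip
\section{Introduction}

The building of a finite group of Lie type has reduced homology in its top
degree only. This is the theorem of Solomon and Tits \cite{so}, and the surviving
homology group is the Steinberg module.

\medskip
Substitutes for buildings were attached to the sporadic groups by Buekenhout
\cite{bue}, Ronan and Smith \cite{rs} and Ronan and Stroth \cite{rst}. Among them
are the $2$-local maximal parabolic geometries, which Benson and Smith \cite{bs}
used to decompose classifying spaces, and the Petersen and tilde geometries, whose
flag-transitive examples were classified by Ivanov and Shpectorov \cite{is94}.

\medskip
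For such a geometry the part of the Steinberg module has been played by the
reduced Lefschetz module, the alternating sum of the chain groups; see Webb
\cite{webb}. Ryba, Smith and Yoshiara \cite{rsy} proved it to be projective in
many cases, and Smith and Yoshiara \cite{sy} explained this by comparison with
the Quillen complex. Maginnis and Onofrei \cite{mo1} showed that the geometry of
$Co_3$ is equivariantly homotopy equivalent to the distinguished Bouc complex, and
obtained a relative projectivity result. The nonprojective summands were studied
further in \cite{gri} and \cite{mo2}.

\medskip
The Lefschetz module is only a virtual module, and it does not tell in which
degrees the homology lies. Many sporadic geometries are known to be simply
connected \cite{iv, is}, which answers that question in dimension two, and
Burichenko \cite{bur} has studied the homology of locally polar spaces. But the
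geometries of $Co_1$, $Co_2$ and $J_4$ have dimension three, and those of the Baby
Monster $B$ and the Monster $M$ have dimension four. We know of no earlier
determination of their homology beyond degree one.

\medskip
We determine it here with rational coefficients. The $2$-local geometries of
$$M_{22},\quad M_{24},\quad Suz,\quad Co_3,\quad Co_2,\quad Co_1,\quad J_4,\quad B,\quad M,$$
and all their residues, have reduced rational homology in the top degree only.
So does every finite Petersen or tilde geometry, of any rank, whether or not a
group acts on it (Theorem $1$). Thus each of the nine groups has a genuine
``Steinberg representation'', which is the entire reduced rational homology of its
distinguished Bouc complex (Theorem $2$). We do not prove the integral version,
and for Petersen geometries it is false; see Remark \ref{limits}.

\medskip
The vanishing comes from Garland's method \cite{gar}, in the form based on angles
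between subspaces that was developed by Dymara and Januszkiewicz \cite{dj},
Kassabov \cite{kas}, and Grinbaum-Reizis and Oppenheim \cite{go}. Our Proposition
\ref{criterion} is a version, for string diagrams and with no group present, of
the cosine matrix criterion of \cite{go}. The idea of that criterion is theirs;
we supply a short direct proof. It applies to five of the nine geometries, and it
applies to the Petersen and tilde geometries of all ranks because these lie
exactly on its threshold. It fails for the geometries of $M_{22}$, $Co_2$, $J_4$
and $B$. We reach those from geometries with string diagrams, by coning off a
family of subgeometries.

\medskip
Section $2$ fixes the notation. The geometries are described in Section $3$, and
the criterion is proved in Section $4$. Section $5$ contains the coning argument
and Theorem $1$. In Section $6$ we turn to the Lefschetz module and to the
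subgroup complexes.\\

\section{Notation and standard results}

\subsection{Geometries and subgroup complexes}
A {\it geometry} of rank $n$ is a finite simplicial complex $\Delta$ whose
vertices have types in $I=\{1,\dots,n\}$, such that each maximal simplex, or {\it
chamber}, has exactly one vertex of each type. Simplices are called {\it flags}.
The link $\Res_\Delta F$ of a flag $F$ is its {\it residue}; the type of the residue
is the set of types missing from $F$. We require all residues of rank at least
two to be connected, including $\Delta=\Res_\Delta\emptyset$. Then any two chambers
containing $F$ are joined by a sequence of chambers containing $F$ in which
consecutive terms differ in one vertex.

\medskip
A complex $X$ is {\it spherical} if $\tilde H_i(X;\Q)=0$ for $i<\dim X$; we then
write $b(X)$ for the dimension of its top reduced rational homology. It is {\it
Cohen--Macaulay} if the links of all its simplices, including the empty one, are
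spherical. Equivalently, $X$ is spherical and the links of its vertices are
Cohen--Macaulay. Both terms will always refer to rational coefficients.

\medskip
A geometry has a {\it string diagram} if every residue of type $\{i,j\}$ with
$|i-j|\geq 2$ is a complete bipartite graph. In this case the residue of a vertex
of type $k$ is the join of its part on the types below $k$ and its part on the
types above $k$; this is the direct sum theorem, see \cite{pas}.

\medskip
For a finite group $G$, let $\mathcal{A}_2(G)$ be the poset of nontrivial
elementary abelian $2$-subgroups and $\mathcal{B}_2(G)$ the poset of nontrivial
$2$-radical subgroups. Their order complexes, the Quillen complex and the Bouc
complex, are $G$-homotopy equivalent. As in \cite{mo1}, the {\it distinguished
Bouc complex} $|\widehat{\mathcal{B}}_2(G)|$ is formed by the $R\in\mathcal{B}_2(G)$
for which $Z(R)$ contains an involution central in some Sylow $2$-subgroup of $G$.
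Groups are named as in the Atlas \cite{atlas}.

\subsection{Angles between subspaces}
Let $H$ be a finite dimensional real inner product space. The orthogonal
projection onto a subspace $A$ is denoted $e_A$. Two subspaces $A$ and $C$ {\it
commute} if $e_Ae_C=e_Ce_A$, or equivalently if $e_A(C)\subseteq C$. In that case
$e_A(C)=A\cap C$. A subspace which commutes with two others commutes with their
sum and with their intersection.

\begin{ntn}
For subspaces $A$ and $B$, let $c(A,B)$ be the largest eigenvalue of $e_Ae_Be_A$
other than $1$, or $0$ if there is none. Thus $0\le c(A,B)<1$, and $c(A,B)=0$ if
and only if $A$ and $B$ commute.
\end{ntn}

This number is the squared cosine of the angle between $A$ and $B$. The following
facts are classical; see \cite{deu}.

\begin{lem}\label{angles}
Let $c=c(A,B)$ and $e=e_{A\cap B}$.\\
(a). $c=c(B,A)=c(A^\perp,B^\perp)$.\\
(b). If $a\in A$ is orthogonal to $A\cap B$, then $|e_Ba|^2\le c\,|a|^2$.\\
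(c). For all $a\in A$ and $b\in B$,
$$\big(\langle a,b\rangle-\langle ea,eb\rangle\big)^2\le
c\,\big(|a|^2-|ea|^2\big)\big(|b|^2-|eb|^2\big).$$
\end{lem}

\begin{ntn}\label{cR}
Let $R$ be a geometry of rank two, that is, a connected bipartite graph. Take $H$
to be the space of real functions on its edges. Let $A$ and $B$ consist of the
functions which depend only on the first, respectively the second, vertex of an
edge. We put $c(R)=c(A,B)$.
\end{ntn}

If $R$ is complete bipartite then $c(R)=0$. If the two kinds of vertices have
valencies $k$ and $l$, and $N$ is the incidence matrix, then $e_Ae_Be_A$ acts on
$A$ as $NN^t/kl$. Hence $c(R)=\theta/kl$, where $\theta$ is the second largest
eigenvalue of $NN^t$.\\

\section{The sporadic geometries}

Seven geometries of rank two will occur as residues. They are listed in Table $1$.

\begin{center}
\begin{tabular}{lccc}
$\mathbf{R}$ & $\mathbf{k,\ l}$ & $\boldsymbol{\theta}$ & $\mathbf{c(R)}$\\[2pt]
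projective plane $PG(2,2)$ & $3,\ 3$ & $2$ & $2/9$\\
points and lines of $PG(3,2)$ & $7,\ 3$ & $6$ & $2/7$\\
generalized quadrangle $GQ(2,2)$ & $3,\ 3$ & $4$ & $4/9$\\
generalized quadrangle $GQ(2,4)$ & $5,\ 3$ & $6$ & $2/5$\\
planes and lines of the polar space of $S_6(2)$ & $7,\ 3$ & $12$ & $4/7$\\
vertices and edges of the Petersen graph & $3,\ 2$ & $4$ & $2/3$\\
triple cover of $GQ(2,2)$, with group $3{\cdot}S_6$ & $3,\ 3$ & $6$ & $2/3$
\end{tabular}

\vspace*{.3cm}
{\bf Table 1:} {\it Residues of rank two}
\end{center}

\medskip
In the first two rows $NN^t-\theta I$ is the all-ones matrix. In the other five
rows $NN^t-kI$ is the adjacency matrix of a distance-regular graph, on $15$, $27$,
$135$, $10$ and $45$ vertices. The distinct eigenvalues of these graphs are
$$6,1,-3;\qquad 10,1,-5;\qquad 14,5,-1,-7;\qquad 3,1,-2;\qquad 6,3,1,-2,-3;$$
see \cite{bcn}. This gives the values of $\theta$.

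\begin{ntn}
A geometry with a string diagram has {\it labels} $(c_1,\dots,c_{n-1})$ if
$c(R)\le c_i$ for every residue $R$ of type $\{i,i+1\}$.
\end{ntn}

\subsection{Petersen and tilde geometries}
These have a string diagram in which the residues of type $\{i,i+1\}$, for
$i\le n-2$, are projective planes of order $2$. The residues of type $\{n-1,n\}$
are as in the sixth row of Table $1$ for a {\it Petersen geometry}, the edges having
type $n-1$, and as in the seventh row for a {\it tilde geometry}. In both cases
the labels are
$$(2/9,\ \dots,\ 2/9,\ 2/3).$$
The flag-transitive Petersen geometries belong to $M_{22}$, $3{\cdot}M_{22}$,
$M_{23}$, $Co_2$, $3^{23}{\cdot}Co_2$, $J_4$, $B$ and $3^{4371}{\cdot}B$. The
flag-transitive tilde geometries of rank at least three belong to $M_{24}$, $He$,
$Co_1$, $M$ and to an infinite series of extensions of $3$-groups by the groups
$S_{2n}(2)$; see \cite{is94}.

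\subsection{Five $2$-local geometries with string diagrams}
We write $\Delta(G)$ for the flag-transitive $2$-local maximal parabolic geometry
of $G$, as in \cite{rs, rst, bs}. For the groups in Table $2$ it has a string
diagram. The vertex stabilizers are listed in the order of their types. Each
label $c_i$ is the value $c(R)$ for the residues of type $\{i,i+1\}$, and
identifies their row in Table $1$.

\begin{center}
\begin{small}
\begin{tabular}{lll}
$\mathbf{G}$ & {\bf Vertex stabilizers} & {\bf Labels}\\[2pt]
$Co_3$ & $2{\cdot}S_6(2)$,\ \ $2^{2+6}3(S_3\times S_3)$,\ \ $2^4{\cdot}A_8$
 & $(\frac27,\frac47)$\\[4pt]
$Suz$ & $2^{1+6}.U_4(2)$,\ \ $2^{2+8}{:}(A_5\times S_3)$,\ \ $2^{4+6}{:}3A_6$
 & $(\frac49,\frac25)$\\[4pt]
$M_{24}$ & $2^6{:}3S_6$,\ \ $2^6{:}(L_3(2)\times S_3)$,\ \ $2^4{:}A_8$
 & $(\frac27,\frac49)$\\[4pt]
$Co_1$ & $2^{11}{:}M_{24}$,\ \ $2^{4+12}.(S_3\times 3S_6)$,
 & $(\frac27,\frac27,\frac49)$\\
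 & $2^{2+12}{:}(A_8\times S_3)$,\ \ $2^{1+8}.O_8^+(2)$ & \\[4pt]
$M$ & $2^{1+24}.Co_1$,\ \ $2^{2+11+22}.(M_{24}\times S_3)$,
 & $(\frac29,\frac27,\frac27,\frac49)$\\
 & $2^{3+6+12+18}.(L_3(2)\times 3S_6)$, & \\
 & $2^{5+10+20}.(S_3\times L_5(2))$,\ \ $2^{10+16}.O_{10}^+(2)$ &
\end{tabular}
\end{small}

\vspace*{.3cm}
{\bf Table 2:} {\it The $2$-local geometries with a string diagram}
\end{center}

\medskip
For $Co_3$ the residues are described in \cite[Section 3]{mo1}. In $\Delta(M)$
the residue of a vertex of type $1$ is $\Delta(Co_1)$, and the residue of a flag of
type $\{1,2\}$ is the geometry $\Delta(M_{24})$ of sextets, trios and octads. The
residue of a vertex of type $5$ consists of the singular subspaces of dimensions
$1$, $2$, $3$ and one family of those of dimension $5$ in the natural module of
$O_{10}^+(2)$. All the labels can be read from these residues; see also \cite{iv}.

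\subsection{The $2$-local geometries of $M_{22}$, $Co_2$, $B$ and $J_4$}\label{four}
These do not have string diagrams, but each is obtained from a geometry which
does, in the following way.

\medskip
Let $\Gamma$ be a geometry of rank $n\geq2$ with a string diagram. For a vertex $x$
of type $n-1$ write $\Res_\Gamma x=L_x*Y_x$, where $L_x$ is the part on the types
$1,\dots,n-2$ and $Y_x$ is the set of vertices of type $n$ incident with $x$. Let
$\cS$ be a family of subcomplexes of $\Gamma$, each a geometry on the types
$1,\dots,n-1$, with these properties:
\begin{itemize}
\item[$(\cS1).$] Each vertex $x$ of type $n-1$ lies in exactly one member $S(x)$
of $\cS$, and its residue in $S(x)$ is $L_x$.
\item[$(\cS2).$] If $x\neq x'$ have type $n-1$ and $Y_x\cap Y_{x'}\neq\emptyset$, then
$S(x)\neq S(x')$.
\end{itemize}

\begin{ntn}
Let $\Gamma^{\cS}$ be the complex whose chambers are the sets
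$\{x_1,\dots,x_{n-2},S(x),y\}$, where $\{x_1,\dots,x_{n-2},x,y\}$ runs over the
chambers of $\Gamma$. The members of $\cS$ are its vertices of type $n-1$.
\end{ntn}

For $G=M_{22}$, $Co_2$, $B$ let $\Gamma$ be the Petersen geometry of $G$, of rank
$n=3,4,5$. It contains a $G$-orbit $\cS$ of subgeometries isomorphic to the
building of $S_{2n-2}(2)$, with one member through each vertex of type $n-1$; see
\cite{iv, is}.

\medskip
For $G=J_4$ we use instead the geometry $\Gamma$ of rank four attached to the graph
of valency $31$ on the cosets of $2^{10}{:}L_5(2)$; see \cite{j4}. Its elements of
types $4$, $3$, $2$, $1$ are the vertices, the edges, certain Petersen subgraphs
and certain subgraphs of valency $7$. The residue of an element of type $1$ is the
Petersen geometry of $M_{22}$. The residue of an element of type $4$ consists of
the points, lines and planes of $PG(4,2)$, of types $3$, $2$ and $1$. So $\Gamma$
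has labels
$$(2/7,\ 2/9,\ 2/3).$$
The conjugates of $2^{11}{:}M_{24}$ stabilize subgeometries isomorphic to
$\Delta(M_{24})$, whose octads partition the edges of the graph. These form $\cS$.

\medskip
In all four cases $(\cS1)$ is part of the description just quoted, and
$\Gamma^{\cS}$ is the $2$-local geometry $\Delta(G)$, with the vertex stabilizers shown
in Table $3$.

\begin{center}
\begin{small}
\begin{tabular}{llll}
$\mathbf{G}$ & {\bf Types $\mathbf{1,\dots,n-2}$} & {\bf Member of $\cS$} &
{\bf Type $\mathbf n$}\\[2pt]
$M_{22}$ & $2^4{:}S_5$ & $2^4{:}A_6$ & $2^3{:}L_3(2)$\\[4pt]
$Co_2$ & $2^{10}{:}M_{22}{:}2$, & $2^{1+8}{:}S_6(2)$ & $(2^4\times2^{1+6}).A_8$\\
 & $2^{4+10}.(S_5\times S_3)$ & & \\[4pt]
$J_4$ & $2^{1+12}.3M_{22}{:}2$, & $2^{11}{:}M_{24}$ & $2^{10}{:}L_5(2)$\\
 & $2^{3+12}.(S_5\times L_3(2))$ & & \\[4pt]
$B$ & $2^{1+22}.Co_2$, & $2^{9+16}.S_8(2)$ & $[2^{30}].L_5(2)$\\
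 & $2^{2+10+20}.(M_{22}{:}2\times S_3)$, & & \\
 & $[2^{35}].(S_5\times L_3(2))$ & &
\end{tabular}
\end{small}

\vspace*{.3cm}
{\bf Table 3:} {\it Vertex stabilizers in the geometries $\Delta(G)=\Gamma^{\cS}$}
\end{center}

\medskip
Let us verify $(\cS2)$. If $y$ has type $n$, then $G_y$ acts doubly transitively on
the vertices $x$ of type $n-1$ incident with $y$, as on the points or the
hyperplanes of a projective space. Hence the equivariant map $x\mapsto S(x)$ is
injective or constant on them. If it were constant, $G_y$ would stabilize a
member of $\cS$. This is impossible, because the last two columns of Table $3$ list
maximal subgroups of $G$ of different orders.\\

\section{Geometries with a string diagram}

Call a sequence $(c_1,\dots,c_{n-1})$ of nonnegative numbers {\it admissible} if the
recursion
$$r_n=0,\qquad r_i=\frac{c_i}{1-r_{i+1}}\quad(i=n-1,\dots,1)$$
gives $r_i<1$ for all $i$. The numbers $1-r_i$ are the successive pivots of the
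symmetric tridiagonal matrix with diagonal entries $1$ and off-diagonal entries
$-\sqrt{c_i}$. So admissibility says that this matrix, the cosine matrix of
\cite{go}, is positive definite.

\medskip
We need two lemmas about three subspaces $A$, $B$, $C$ of $H$. The first is a
special case of an inequality of Kassabov \cite{kas}.

\begin{lem}\label{descent}
If $A$ and $C$ commute, then $c(A\cap B,C)$ and $c(A+B,C)$ are both at most
$c(B,C)/(1-c(A,B))$.
\end{lem}

\begin{proof}
The second bound follows from the first on passing to orthogonal complements,
by Lemma \ref{angles}(a). Put $\alpha=c(A,B)$, $\beta=c(B,C)$ and
$\gamma=c(A\cap B,C)$. We may assume $\gamma>0$. Choose a unit vector $v\in A\cap B$
with $e_{A\cap B}\,e_Cv=\gamma v$, and set
$$w=e_Cv,\qquad u=e_{B\cap C}\,v=e_{B\cap C}\,w,\qquad t=|u|^2.$$
Then $w\in A$, since $A$ and $C$ commute. Also $|w|^2=\langle v,w\rangle=\gamma$ and
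$\langle v,u\rangle=\langle w,u\rangle=t$, and $t\le\gamma<1$.

\medskip
Lemma \ref{angles}(c) for $v\in B$ and $w\in C$ gives
$(\gamma-t)^2\le\beta(1-t)(\gamma-t)$, so that
$$\gamma-t\le\beta(1-t).$$
Next apply it to $w\in A$ and $u\in B$. We have $e_{A\cap B}\,w=\gamma v$ and
$|e_{A\cap B}\,u|\geq\langle u,v\rangle=t$. Therefore
$(t-\gamma t)^2\le\alpha(\gamma-\gamma^2)(t-t^2)$, so that
$$t-\gamma t\le\alpha\gamma(1-t).$$
Add the two displayed inequalities and divide by $1-t$. The result is
$\gamma\le\beta+\alpha\gamma$.
\end{proof}

\begin{lem}\label{distrib}
If $A$ and $C$ commute and $c(A,B)+c(B,C)<1$, then
$$A\cap(B+C)=(A\cap B)+(A\cap C).$$
\end{lem}

\begin{proof}
Put $\alpha=c(A,B)$ and $\beta=c(B,C)$. Let $a\in A\cap(B+C)$ be orthogonal to
$A\cap B$ and to $A\cap C$; we show that $a=0$. Since $e_Ca\in A\cap C$, we have
$|e_Ca|^2=\langle a,e_Ca\rangle=0$. Choose $b\in B$, orthogonal to $B\cap C$, with
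$a-b\in C$. Then $a=b-e_Cb$, and Lemma \ref{angles}(b) gives
$$|a|^2=|b|^2-|e_Cb|^2\geq(1-\beta)|b|^2 .$$
On the other hand $|a|^2=\langle a,b\rangle\le|e_Ba|\,|b|\le\sqrt\alpha\,|a|\,|b|$,
whence $|a|^2\le\alpha|b|^2$. As $\alpha<1-\beta$, it follows that $b=0$ and $a=0$.
\end{proof}

\begin{ntn}
Given subspaces $V_1,\dots,V_n$ of $H$, put $V_J=\bigcap_{j\in J}V_j$ and
$V_\emptyset=H$. Let $K(H;V_1,\dots,V_n)$ be the chain complex with
$\bigoplus_{|J|=m}V_J$ in degree $m$, whose differential is the alternating sum of the
inclusions $V_J\subseteq V_{J\setminus\{j\}}$. Its homology in degree $0$ is
$H/\sum_jV_j$.
\end{ntn}

\begin{prop}\label{koszul}
Suppose that $V_i$ and $V_j$ commute for $|i-j|\geq2$, and that
$c(V_i,V_{i+1})\le c_i$ for an admissible sequence $(c_1,\dots,c_{n-1})$. Then
$K=K(H;V_1,\dots,V_n)$ has homology only in degree $0$.
\end{prop}

\begin{proof}
We use induction on $n$, the case $n=1$ being clear. Let $n\geq2$, and note that
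$r_1<1$ means $c_1+r_2<1$. The terms of $K$ with $1\notin J$ form the subcomplex
$K'=K(H;V_2,\dots,V_n)$. The quotient is, up to a shift by one degree,
$$K''=K(V_1;\ V_1\cap V_2,\ \dots,\ V_1\cap V_n).$$
The complex $K'$ satisfies the hypothesis, with the sequence $(c_2,\dots,c_{n-1})$.

\medskip
We claim that $K''$ does too. For $n=2$ there is nothing to check. For $j\geq3$,
the projection onto $V_j$ preserves $V_1$ and restricts there to the projection onto
$V_1\cap V_j$. For $j\geq4$ it also preserves $V_1\cap V_2$. Hence the required
pairs commute, and $c(V_1\cap V_j,V_1\cap V_{j+1})\le c_j$ for $j\geq3$. By Lemma
\ref{descent},
$$c(V_1\cap V_2,V_1\cap V_3)=c(V_1\cap V_2,V_3)\le\frac{c_2}{1-c_1}.$$
The sequence $(c_2/(1-c_1),c_3,\dots,c_{n-1})$ is admissible, because its recursion
gives $r_{n-1},\dots,r_3$ and finally $r_2/(1-c_1)<1$. This proves the claim.

\medskip
By induction and the long exact sequence, $K$ has no homology in degrees above
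$1$, and $H_1(K)$ is the kernel of the natural map
$$V_1\Big/\sum_{j\geq2}(V_1\cap V_j)\ \longrightarrow\ H\Big/\sum_{j\geq2}V_j .$$
Put $W_i=V_{i+1}+\dots+V_n$, with $W_n=0$. Then $c(V_i,W_i)\le r_i$ by descending
induction on $i$. Indeed $W_{i+1}$ commutes with $V_i$, so Lemma \ref{descent} with
$(A,B,C)=(W_{i+1},V_{i+1},V_i)$ gives $c(W_i,V_i)\le c_i/(1-r_{i+1})$. In particular
$$c(V_1,V_2)+c(V_2,W_2)\le c_1+r_2<1 .$$
Since $V_1$ commutes with $W_2$, Lemma \ref{distrib} yields
$$V_1\cap(V_2+W_2)=(V_1\cap V_2)+(V_1\cap W_2).$$
Finally $V_1\cap W_2=e_{V_1}(W_2)=\sum_{j\geq3}(V_1\cap V_j)$. Thus $H_1(K)=0$.
\end{proof}

\begin{prop}\label{criterion}
A geometry with a string diagram and admissible labels is Cohen--Macaulay.
\end{prop}

\begin{proof}
Let $\Delta$ be such a geometry, and let $H$ be the space of real functions on its
chambers, with the standard inner product. Let $V_j$ consist of the functions
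which take equal values on chambers differing only in the vertex of type $j$.
Since the residues are connected, $V_J$ consists of the functions which depend only
on the face of type $I\setminus J$. We may therefore identify $V_J$ with the space
of functions on the flags of type $I\setminus J$. Up to the choice of signs, this
identifies $K=K(H;V_1,\dots,V_n)$ with the augmented cochain complex of $\Delta$, and
$$\tilde H^k(\Delta;\mathbb{R})\cong H_{n-1-k}(K).$$

\medskip
For $i\neq j$, the space $H$ is the orthogonal sum of the spaces of functions on the
edges of the residues $R$ of type $\{i,j\}$. The subspaces $V_i$ and $V_j$ decompose
accordingly, and on each summand they are the two subspaces of Notation \ref{cR}.
So $c(V_i,V_j)$ is the largest of the numbers $c(R)$. It is $0$ for $|i-j|\geq2$, and
at most $c_i$ for $j=i+1$. By Proposition \ref{koszul}, $\Delta$ is spherical.

\medskip
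A residue of type $\{t_1<\dots<t_m\}$ again has a string diagram. As its $k$-th
label we may take $c_{t_k}$ if $t_{k+1}=t_k+1$, and $0$ otherwise. By descending
induction on $k$, the recursion for these labels gives numbers $r'_k\le r_{t_k}$. So
they are admissible, and every residue is spherical.
\end{proof}

\bigskip
\section{The homology of the sporadic geometries}

We first show that the construction of Section \ref{four} preserves the
Cohen--Macaulay property.

\begin{prop}\label{cone}
Let $\Gamma$ and $\cS$ satisfy $(\cS1)$ and $(\cS2)$. If $\Gamma$ and all members of $\cS$
are Cohen--Macaulay, then so is $\Gamma^{\cS}$, and
$$b(\Gamma^{\cS})=b(\Gamma)+\sum_{S\in\cS}b(S).$$
\end{prop}

\begin{proof}
Form $\Gamma^+$ from $\Gamma$ by attaching a cone over each $S\in\cS$, and denote its
apex also by $S$. The quotient $\Gamma^+/\Gamma$ is a wedge of the suspensions of the
members of $\cS$, so its reduced rational homology lies in degree $n-1$. Hence
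$\Gamma^+$ is spherical of dimension $n-1$, with $b(\Gamma^+)=b(\Gamma)+\sum b(S)$.

\medskip
We show next that $\Gamma^+$ is homotopy equivalent to $\Gamma^{\cS}$. Let $X$ be the
subcomplex of $\Gamma^+$ obtained by deleting the vertices $x$ of $\Gamma$ of type
$n-1$. By $(\cS1)$, the link of such an $x$ in $\Gamma^+$ is $L_x*Z_x$, where $Z_x$ is
the discrete set $Y_x\cup\{S(x)\}$. Thus $\Gamma^+$ is obtained from $X$ by attaching,
for each $x$, the cone over $L_x*Z_x$.

\medskip
Now $X$ is also the subcomplex of $\Gamma^{\cS}$ formed by the simplices which contain no
edge $\{S,y\}$ with $S\in\cS$ and $y$ of type $n$. By $(\cS2)$, for each such edge of
$\Gamma^{\cS}$ there is a unique $x$ with $S=S(x)$ and $y\in Y_x$, and the link of the
edge is $L_x$. Let $T_x$ be the tree on $Z_x$ which joins $S(x)$ to every element of
$Y_x$. Then $\Gamma^{\cS}$ is obtained from $X$ by attaching, for each $x$, the
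contractible complex $L_x*T_x$ along $L_x*Z_x$. Attaching a contractible complex
along a subcomplex is homotopy equivalent, relative to $X$, to attaching the cone
over that subcomplex. So $\Gamma^{\cS}\simeq\Gamma^+$. Thus $\Gamma^{\cS}$ is spherical, and
the formula holds.

\medskip
It remains to see that the link of each vertex $z$ of $\Gamma^{\cS}$ is Cohen--Macaulay.
We use induction on $n$, and there are three cases.

\medskip
If $z$ has type at most $n-2$, its link is obtained by the same construction from
$\Res_\Gamma z$ and the family of the residues $\Res_Sz$ with $z\in S\in\cS$. These
inherit all the hypotheses, so induction applies.

\medskip
If $z$ has type $n$, then by $(\cS2)$ the map $x\mapsto S(x)$ induces an isomorphism from
$\Res_\Gamma z$ to the link of $z$ in $\Gamma^{\cS}$.

\medskip
If $z=S\in\cS$, its link is obtained from $S$ by replacing each vertex $x$ of type
$n-1$ with the nonempty set $Y_x$ of copies of $x$; these sets are disjoint by
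$(\cS2)$. One copy of each $x$ gives a complex isomorphic to $S$. Every further copy
attaches a cone over $L_x$, which is spherical of dimension $\dim S-1$. So the link
of $S$ is spherical. The links of its simplices are either residues of $S$ or are
obtained from residues of $S$ by the same process of copying vertices. Hence they
are spherical too.
\end{proof}

\bigskip
\begin{ta}
{\it The following complexes are Cohen--Macaulay over $\Q$.\\
(a). Every finite Petersen geometry and every finite tilde geometry.\\
(b). The $2$-local geometry $\Delta(G)$, for $G$ one of $M_{22}$, $M_{24}$, $Suz$, $Co_3$,
$Co_2$, $Co_1$, $J_4$, $B$ and $M$.\\
In particular, their reduced integral homology is finite in every degree below the
top one.}
\end{ta}

\begin{proof}
Table $4$ gives the result of the recursion of Section $4$ for the labels found in
Section $3$. Its first row rests on the identity $(2/9)/(1-2/3)=2/3$.

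\begin{center}
\begin{tabular}{lll}
{\bf Geometry} & $\mathbf{(c_1,\dots,c_{n-1})}$ & $\mathbf{(r_1,\dots,r_{n-1})}$\\[2pt]
Petersen or tilde & $(\frac29,\dots,\frac29,\frac23)$ & $(\frac23,\dots,\frac23,\frac23)$\\[4pt]
$\Gamma$ for $J_4$ & $(\frac27,\frac29,\frac23)$ & $(\frac67,\frac23,\frac23)$\\[4pt]
$\Delta(Co_3)$ & $(\frac27,\frac47)$ & $(\frac23,\frac47)$\\[4pt]
$\Delta(Suz)$ & $(\frac49,\frac25)$ & $(\frac{20}{27},\frac25)$\\[4pt]
$\Delta(M_{24})$ & $(\frac27,\frac49)$ & $(\frac{18}{35},\frac49)$\\[4pt]
$\Delta(Co_1)$ & $(\frac27,\frac27,\frac49)$ & $(\frac{10}{17},\frac{18}{35},\frac49)$\\[4pt]
$\Delta(M)$ & $(\frac29,\frac27,\frac27,\frac49)$ &
 $(\frac{34}{63},\frac{10}{17},\frac{18}{35},\frac49)$
\end{tabular}

\vspace*{.3cm}
{\bf Table 4:} {\it Admissibility of the labels}
\end{center}

\medskip
All the $r_i$ are less than $1$, so these geometries are Cohen--Macaulay by
Proposition \ref{criterion}. This proves (a), and five cases of (b). In the other four
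cases $\Delta(G)=\Gamma^{\cS}$, where $\Gamma$ occurs in one of the first two rows. The
members of $\cS$ are buildings, which are Cohen--Macaulay by the Solomon--Tits theorem,
or copies of $\Delta(M_{24})$. Proposition \ref{cone} completes the proof.
\end{proof}

\begin{rem}
The map $r\mapsto(2/9)/(1-r)$ has the fixed points $1/3$ and $2/3$, and the second is
repelling. Thus $(2/9,\dots,2/9,c)$ is admissible in every length if and only if
$c\le2/3$. The Petersen graph and the triple cover of $GQ(2,2)$ both have exactly the
critical value. A threshold of this kind for Grassmannian posets was found by
Kaufman and Tessler \cite{kt}.
\end{rem}

\begin{rem}
The criterion of \cite{go} allows arbitrary diagrams, but it cannot replace Proposition
\ref{cone}. The three kinds of rank two residues of $\Delta(M_{22})$ are $PG(2,2)$, the
quadrangle $GQ(2,2)$ with its lines doubled, and the points and triples of a
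$5$-element set. They have $c(R)=2/9$, $4/9$ and $1/6$, so the cosine matrix has
determinant $\frac16-\frac{4}{9\sqrt3}<0$. Moreover $\Delta(M_{22})$ is a residue in each of
$\Delta(Co_2)$, $\Delta(J_4)$ and $\Delta(B)$.\\
\end{rem}

\section{On the Lefschetz module}

Let $G$ be one of the nine groups of Theorem $1$(b), and let $\Delta=\Delta(G)$ have
rank $n$. Fix a chamber, and for $U\subseteq I$ let $G_U$ be the stabilizer of its face of
type $U$, so that $G_\emptyset=G$. For $T\subseteq I$ define the virtual character
$$\St_T=\sum_{U\subseteq T}(-1)^{|T\setminus U|}\,\Ind_{G_U}^G(1).$$
Then $\St=\St_I$ is $(-1)^{n-1}$ times the character of the reduced Lefschetz module
$\tilde L(\Delta)$. For a building, the same formula gives the Steinberg character.

\medskip
We quote two results. The first is Stanley's theorem on type selection.

\begin{thm}\cite[Theorem 4.3]{sta}\label{select}
If a geometry is Cohen--Macaulay, then so is the subcomplex spanned by the vertices
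whose types lie in any given subset $T$ of $I$.
\end{thm}

The second collects the known comparisons with subgroup complexes.

\begin{thm}\label{known}
For each of the nine groups, $\Delta(G)$ is $G$-homotopy equivalent to
$|\widehat{\mathcal{B}}_2(G)|$. For $M_{22}$, $M_{24}$, $Co_2$ and $J_4$ one has
$\widehat{\mathcal{B}}_2(G)=\mathcal{B}_2(G)$.
\end{thm}

For $Co_3$ this is \cite[Theorem 1]{mo1}. For the other eight groups see \cite{sy} and
\cite[Chapter 8]{bs}, where the equivalences are stated for the radical or the centric
radical $2$-subgroups. These groups have parabolic characteristic $2$, so the centric
radical subgroups are the distinguished ones. The four groups named last have local
characteristic $2$, so all their nontrivial radical $2$-subgroups are distinguished; see
\cite[Section 2]{mo2}.

\medskip
\begin{tb}
{\it Let $G$ be one of the nine groups of Theorem $1$(b).\\
(a). The virtual character $\St$ is the character of the $\Q G$-module
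$\tilde H_{n-1}(\Delta;\Q)$, whose dimension is given in Table $5$. More generally, every
$\St_T$ is the character of a $\Q G$-module, and the permutation character on the
chambers is $\sum_{T\subseteq I}\St_T$.\\
(b). The reduced rational homology of the distinguished Bouc complex of $G$ vanishes
outside degree $n-1$, and in that degree it affords $\St$.\\
(c). If $G$ is $M_{22}$, $M_{24}$, $Co_2$ or $J_4$, the same is true for the Bouc complex and
the Quillen complex, and $\St$ vanishes on all elements of even order.}
\end{tb}

\begin{center}
\begin{tabular}{lcl}
$\mathbf{G}$ & $\mathbf{n-1}$ & $\mathbf{dim\ \tilde H_{n-1}}$\\[2pt]
$M_{22}$ & $2$ & $2^{8}\cdot7$\\
$M_{24}$ & $2$ & $2^{10}\cdot21$\\
$Suz$ & $2$ & $2^{10}\cdot4091$\\
$Co_3$ & $2$ & $2^{7}\cdot393583$\\
$Co_2$ & $3$ & $2^{19}\cdot77$\\
$Co_1$ & $3$ & $2^{18}\cdot397279$\\
$J_4$ & $3$ & $2^{21}\cdot2520315$\\
$B$ & $4$ & $2^{38}\cdot841402721$\\
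$M$ & $4$ & $2^{42}\cdot73427837341156925816952881$
\end{tabular}

\vspace*{.3cm}
{\bf Table 5:} {\it The nonzero reduced Betti number of $\Delta(G)$}
\end{center}

\begin{proof}
(a). Let $\Delta_T$ be the subcomplex spanned by the vertices with types in $T$. Since $G$
is flag-transitive and preserves types, the flags of type $U$ afford $\Ind_{G_U}^G(1)$.
By Theorems $1$ and \ref{select}, $\Delta_T$ has reduced rational homology only in degree
$|T|-1$. The Hopf trace formula shows that this homology affords $\St_T$. The expression
for the permutation character follows by M\"obius inversion.

\medskip
The dimension is $\St(1)$, an alternating sum of indices. For a flag-transitive geometry
with $N$ chambers it equals $\sum_{J\subseteq I}(-1)^{|J|}N/N_J$, where $N_J$ is the number
of chambers in a residue of type $J$. When the diagram is a string, $N_J$ is the product
of the corresponding numbers for the maximal intervals in $J$. This gives the entries
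for the groups of Table $2$, and also the numbers $b(\Gamma)$. For $M_{22}$, $Co_2$, $J_4$ and
$B$, Proposition \ref{cone} then gives
\begin{align*}
b(\Delta(M_{22}))&=560+77\cdot2^4,\\
b(\Delta(Co_2))&=11224576+56925\cdot2^9,\\
b(\Delta(J_4))&=1563842509824+173067389\cdot21504,\\
b(\Delta(B))&=60003650786627354624+2613515747968125\cdot2^{16}.
\end{align*}

(b). This follows from (a) and Theorem \ref{known}.

\medskip
(c). The first assertion also follows from Theorem \ref{known}. The reduced Lefschetz
character of the Quillen complex at a prime $p$ vanishes on the $p$-singular elements
\cite[Corollary 4.3]{qu}, which gives the second.
\end{proof}

\begin{rem}
The numbers in Table $5$ are, up to sign, reduced Euler characteristics, and as such they
do not depend on Theorem $1$; compare \cite{rsy, bs}. What Theorem $1$ adds is that they are
Betti numbers. As a check on the arithmetic, $|G|_2$ divides the entry for each group in
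part (c), and the entry for $Co_3$ has the $2$-part $2^7$ recorded in \cite{mo1}.
\end{rem}

\begin{rem}\label{limits}
Theorem $1$(a) is false with integer coefficients. The Petersen geometry of $3{\cdot}M_{22}$
is a regular triple cover of that of $M_{22}$, so the latter has $3$-torsion in its first
homology group. We do not know whether the geometries of dimension three and four in
Theorem $1$(b) have torsion in their homology. The absence of $2$-torsion would show, for
$Co_2$ and $J_4$, that the top homology over $\mathbb{F}_2$ is a projective module. We also
make no claim about the $2$-local maximal parabolic geometries of the remaining sporadic
groups, among them the Fischer groups.\\
\end{rem}

\end{document}
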